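\documentclass[11pt]{article}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MMM}{\mathcal{M}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Linear Barrier for\\ Adaptively Chosen Concentrated Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

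\maketitle

\begin{abstract}
With $n$ independent samples, noise addition and subsampling can answer nearly $n^2$ adaptive queries. \citet{RCS25} proved that with correlated samples these techniques fail after $O(n)$ queries, even if every query is as concentrated as it would be under independence. Their attack identifies the sample by a fingerprinting argument.

We give a simpler proof, in which the sample is never identified. The dataset is one point repeated $n$ times, the analyst is deterministic, and the only outside tool is Hoeffding's inequality. The same argument removes a $\ln(1/\eps)$ term from the bound, where $\eps$ is the concentration radius, and applies to every noise distribution.
\end{abstract}

\section{Introduction}

When one dataset is used both to choose questions and to answer them, the answers may come to describe the sample instead of the population. Adaptive data analysis, initiated by \citet{DFHPRR15}, asks how long this can be avoided. The setting is a game between an analyst $\AAA$ and a mechanism $\MMM$ over a domain $\XXX$.

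\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item A distribution $\DDD$ over $\XXX^n$ is fixed, and is known to $\AAA$.
\item A sample $S\sim\DDD$ is given to $\MMM$ alone.
\item In each of $k$ rounds, $\AAA$ picks a query $q:\XXX\to[0,1]$ based on the answers so far, and $\MMM$ returns a real number $a$.
\end{enumerate}

The \emph{empirical mean} of $q$ is $q(S)=\frac1n\sum_{x\in S}q(x)$, its \emph{true mean} is $q(\DDD)=\E_{T\sim\DDD}[q(T)]$, and the \emph{error} of the answer is $|a-q(\DDD)|$. The analyst tries to make some error large.

If the points of $S$ are i.i.d., noise addition keeps the error small for $\tilde\Omega(n^2)$ rounds \citep{DFHPRR15,BNSSSU16}. Under arbitrary correlations, even one query may be impossible to answer. \citet{BF16} therefore allowed only queries that a fresh sample would answer well.

\begin{definition}[Concentrated queries]
For $\eps,\gamma\in(0,1]$, a query $q$ is \emph{$(\eps,\gamma)$-concentrated} with respect to $\DDD$ if $\Pr_{T\sim\DDD}\bigl[|q(T)-q(\DDD)|\ge\eps\bigr]\le\gamma$.
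\end{definition}

For i.i.d.\ data, every query is concentrated with $\gamma=2e^{-2n\eps^2}$. For correlated data with the same parameters, the efficient mechanisms of \citet{BF16} and \citet{KSS22} handle only $O(n)$ queries. Rapoport, Cohen and Stemmer showed that this \emph{linear barrier} holds for all noise and subsampling (NS) mechanisms, which are defined in Section~\ref{sec:prelim}. Specifically, their main theorem \citep[Theorems~1.4 and~3.5]{RCS25} provides a distribution $\DDD$ on which
\begin{equation}\label{eq:rcs}
O\left(\min\left\{\frac1\gamma,\ \frac1{\eps^2}\ln\frac1{\eps\beta\gamma}\right\}\right)
\end{equation}
concentrated queries force any NS mechanism, with probability $1-\beta$, to err by more than any given $\alpha<1-1/|\Supp(\DDD)|$. (They also prove a positive result, which we do not revisit.)

Theirs is the only proof of this theorem that we know of. It splits the domain into $1/\eps$ blocks and runs a fingerprinting attack, adapted from \citet{NSSSU18}, on one block. The queries are drawn with random biases, and each candidate sample receives a score. The expected scores are computed separately for noise addition and for subsampling, and a union bound shows that the true sample scores highest. A second construction gives the term $1/\gamma$, and a calculation with three regimes turns \eqref{eq:rcs} into $O(n)$. Most of this work goes into recovering the sample.

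\begin{question}
Can the analyst force a large error just as quickly without identifying the sample?
\end{question}

\subsection{Our results}

\subsubsection{A simplified impossibility result}

We show that it can.

\begin{theorem}[informal version of Theorem~\ref{thm:main}]\label{thm:informal}
For all $n,\eps,\gamma,\beta$ there is a distribution on which
\[
O\left(\min\left\{\frac1\gamma\ln\frac2\beta,\ \frac1{\eps^2}\ln\frac2{\beta\gamma}\right\}\right)
\]
$(\eps,\gamma)$-concentrated queries force any NS mechanism to err by at least $1$, with probability at least $1-\beta$.
\end{theorem}

An error of $1$ exceeds every $\alpha$ allowed above. The second term improves on \eqref{eq:rcs} by dropping $\eps$ from the logarithm, and the linear barrier then follows by substitution. The first term is proved for all $\eps$ and $\gamma$, whereas \citet[Claim~A.1]{RCS25} argue it for $\gamma\le\eps$.

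For every fixed $\beta$, our first term is the $O(1/\gamma)$ of \eqref{eq:rcs}. Unlike \eqref{eq:rcs}, it displays a dependence on $\beta$. Some dependence is unavoidable, because noise can make an overfitted answer accurate by chance: with a constant independent of $\beta$, the first term of \eqref{eq:rcs} is false. Appendix~\ref{app:beta} shows that an additive $\ln(1/\beta)$ is necessary, and that it suffices for $\gamma\le\eps$. The proof of Theorem~\ref{thm:informal} does not use the appendix.

\subsubsection{Technical overview (informal)}

Let the sample be $n$ copies of one random point. Subsampling then has no effect, so there is only one kind of mechanism to analyze. The point has two parts, a sign vector $u$ and a number $v\in[0,1]$.

The analyst first asks for each coordinate of $u$ once, scaled down by $\eps$. The resulting vector of errors $b$ may be far too noisy to determine $u$, but it is correlated with $u$. Hence $u$ lies in a halfspace $H$ with normal $b$ that covers at most a $\gamma$ fraction of the cube. This is enough, since a concentrated query may behave arbitrarily on an event of probability $\gamma$. Inside $H$, the analyst can ask any question about $v$. It asks for $v$, measures the noise, and asks whether $v$ lies in an interval as long as that measurement. With constant probability, the last answer is off by at least $1$.

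The first step uses a classical idea. Combining weak correlations into one overfitting query underlies Freedman's paradox \citep{Freedman83,DFHPRR15} and the boosting attack of \citet{BH15}. Thresholding an inner product with noisy marginals is the tracing test of \citet{DSSUV15}, and \citet{NSSSU18} also build their last query directly from correlation scores. From \citet{RCS25} we keep the repetition of sample points, the queries whose empirical mean moves by only $\eps$, and the search through $1/\gamma$ possibilities. Our contributions are the observation that a small halfspace can replace identification in this problem, and the three-query ending.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[NS mechanisms; \citealp{RCS25}]
A \emph{noise-addition mechanism} answers each query $q$ with $q(S)+\eta$, where $\eta$ is a fresh draw from a fixed distribution, independent of everything else. A \emph{subsampling mechanism} answers with the average of $q$ over a fixed number of fresh uniform draws from $S$. An \emph{NS mechanism} is a mechanism of either kind.
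\end{definition}

\citet{RCS25} also assume that the noise has mean zero and that the answers lie in $[-1,2]$. Theorem~\ref{thm:main} needs neither assumption. Clipping the answers to $[-1,2]$ does not affect it either, since the first clipped answer already has error at least $1$. As in their calculations, we treat answers as exact real numbers; Remark~\ref{rem:finite} handles rounding.

\begin{theorem}[\citealp{Hoeffding63}]\label{thm:hoeffding}
If $Y_1,\dots,Y_d$ are independent, have mean zero, and each lies in an interval of length $L$, then $\Pr\left[\sum_t Y_t\ge\lambda\right]\le\exp\left(-2\lambda^2/(dL^2)\right)$ for all $\lambda>0$.
\end{theorem}

\section{A simplified impossibility result}\label{sec:negative}

Fix $n\ge1$, $\eps,\gamma\in(0,1]$ and $\beta\in(0,1)$, and set
\[
d=\left\lceil\frac{128}{\eps^2}\ln\frac2{\beta\gamma}\right\rceil,
\qquad
m=\left\lceil48\ln\frac2\beta\right\rceil.
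\]

\paragraph{Domain and distribution.}
Let $\XXX=\{-1,1\}^d\times[0,1]$. A sample from $\DDD$ consists of $n$ copies of one uniformly random point $(u,v)\in\XXX$. Every NS mechanism then answers each query $q$ with
\[
q(u,v)+\eta,
\]
where the noises are i.i.d.\ and independent of $(u,v)$. For subsampling, $\eta=0$.

We may assume that $\Pr[\eta\ge0]\ge1/2$. Otherwise, the analyst submits $1-q$ in place of each query $q$, and reads the answer $a$ as $1-a$. This negates the noise, and changes neither errors nor concentration.

\paragraph{The attack.}
The \emph{density} of a set $H\subseteq\{-1,1\}^d$ is $|H|/2^d$. For $f:[0,1]\to[0,1]$, to \emph{ask $f$ inside $H$} means to submit the query
\[
q_{H,f}(w,z)=
\begin{cases}
f(z)&\text{if }w\in H,\\
\int_0^1f&\text{otherwise.}
\end{cases}
\]

\begin{algorithm}[H]
\caption{The halfspace attack}\label{alg:attack}
\textbf{Finding a small set:}
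\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item For $t=1,\dots,d$, submit $q_t(w,z)=(1+\eps w_t)/2$, receive $a_t$, and let $b_t=a_t-1/2$.
\item If some $|b_t|\ge1$, stop. Otherwise, let $H=\{w\in\{-1,1\}^d:\ip bw\ge\eps d/4\}$.
\end{enumerate}
\textbf{Final queries on $H$:} Repeat the following $m$ times.
\begin{enumerate}[itemsep=1pt,topsep=3pt,start=3]
\item Ask $f(z)=z$ inside $H$, and call the answer $r$.
\item Ask $f(z)=0$ inside $H$, and call the answer $s$.
\item Ask $f(z)=\one[r-s\le z\le r]$ inside $H$.
\end{enumerate}
\end{algorithm}

\paragraph{Analysis of the attack.}
Each $q_t$ has true mean $1/2$ and deviates from it by exactly $\eps/2$, so it is $(\eps,\gamma)$-concentrated. The error of its answer is $|b_t|$. Thus an analyst that stops in Step~2 has already forced an error of at least $1$. We prove one lemma for each part of the attack.

\begin{lemma}\label{lem:halfspace}
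Whenever $H$ is defined, it has density at most $\gamma$. With probability at least $1-\beta/2$, either the analyst stops in Step~2 or $u\in H$.
\end{lemma}

\begin{proof}
For a fixed $c\in[-2,2]^d$ and a uniform $w\in\{-1,1\}^d$, Theorem~\ref{thm:hoeffding} gives
\begin{equation}\label{eq:cap}
\Pr_w\bigl[\ip cw\ge\eps d/4\bigr]\le e^{-\eps^2d/128}\le\beta\gamma/2.
\end{equation}
Taking $c=b$ proves the first statement.

For the second, condition on the noises $\eta=(\eta_1,\dots,\eta_d)$ of Step~1. Then $u$ is still uniform, and $b=\frac\eps2u+\eta$. If some $|\eta_t|>2$, the analyst stops. Otherwise, \eqref{eq:cap} with $c=-\eta$ shows that, with probability at least $1-\beta/2$,
\[
\ip bu=\eps d/2+\ip\eta u\ge\eps d/4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:final}
Fix the point $(u,v)$ and any set $H$ of density at most $\gamma$. The final queries on $H$ are $(\eps,\gamma)$-concentrated. If $u\in H$, then with probability at least $1-\beta/2$, one of them is answered with error at least $1$.
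\end{lemma}

\begin{proof}
The query $q_{H,f}$ has true mean $\int_0^1f$ and equals this mean whenever $w\notin H$, so it is concentrated.

Let $u\in H$, and let $\eta',\eta'',\eta'''$ be the noises in one repetition, so that $r=v+\eta'$ and $s=\eta''$. The three noises are all nonnegative with probability at least $1/8$. By symmetry among their six orderings,
\[
\Pr[\,0\le\eta'\le\eta''\le\eta'''\,]\ge1/48.
\]
On this event, $v$ lies in $[r-s,r]$. The answer in Step~5 is then $1+\eta'''$, while the true mean is at most $s=\eta''$, so the error is at least $1$. The event fails in all $m$ repetitions with probability at most $e^{-m/48}\le\beta/2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\ge1$, $\eps,\gamma\in(0,1]$ and $\beta\in(0,1)$. There are a domain $\XXX$ and a distribution $\DDD$ over $\XXX^n$ with the following property. For every NS mechanism, there is a deterministic analyst that asks
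\[
k=O\left(\min\left\{\frac1\gamma\ln\frac2\beta,\ \frac1{\eps^2}\ln\frac2{\beta\gamma}\right\}\right)
\]
queries, all $(\eps,\gamma)$-concentrated, and with probability at least $1-\beta$ receives an answer with error at least $1$. The hidden constant is absolute.
\end{theorem}

\begin{proof}
Algorithm~\ref{alg:attack} asks at most $d+3m$ queries, and succeeds with probability at least $1-\beta$ by Lemmas~\ref{lem:halfspace} and~\ref{lem:final}. This gives the second term.

For the first term, split the cube according to its first $\lceil\log_2(1/\gamma)\rceil$ coordinates. This yields at most $2/\gamma$ sets, each of density at most $\gamma$. Skip Steps~1 and~2, and run the final queries on every one of these sets, using at most $6m/\gamma$ queries. One of the sets contains $u$, so Lemma~\ref{lem:final} applies.
\end{proof}

\paragraph{Comparison to the i.i.d.\ setting.}
Suppose that $\gamma=2e^{-2n\eps^2}\le1$. Then $1/\eps^2\le2n/\ln2$, and so
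\[
\frac1{\eps^2}\ln\frac2{\beta\gamma}=2n+\frac1{\eps^2}\ln\frac1\beta\le2n\log_2\frac2\beta.
\]
For constant $\beta$, this is the linear barrier $k=O(n)$.

\begin{remark}[Finite domains and rounded answers]\label{rem:finite}
The real number $v$ serves only to raise the error to $1$ and to improve the bounds when $\gamma>\eps$. The construction of \citet{RCS25} has support size $1/\delta$, where $\delta=\min\{\eps,\gamma\}$, so its error threshold is $1-\delta$. For that error, the cube alone suffices as the domain.

Define $d$ with $\delta$ in place of $\gamma$, and let each final query be the indicator of $H$. By \eqref{eq:cap}, its true mean is less than $\delta$, so it is concentrated. If $u\in H$, each of its answers is at least $1$ with probability at least $1/2$. This gives the second term of \eqref{eq:rcs}. For $\gamma\le\eps$, trying $O(1/\gamma)$ subcubes of density less than $\gamma$ gives the first term of Theorem~\ref{thm:main}.

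This version also tolerates rounding to the nearest point of a grid that contains $0$ and $1$ and has spacing at most $\eps/4$. Such rounding never moves an answer across $0$ or $1$. It changes $\ip bu$ by at most $\eps d/8$, which the proof of Lemma~\ref{lem:halfspace} absorbs once $d$ is multiplied by $4$.
\end{remark}

\begin{thebibliography}{10}

\bibitem[Bassily and Freund(2016)]{BF16}
R.~Bassily and Y.~Freund.
\newblock Typical stability.
\newblock arXiv:1604.03336, 2016.

\bibitem[Bassily et~al.(2016)]{BNSSSU16}
R.~Bassily, K.~Nissim, A.~Smith, T.~Steinke, U.~Stemmer, and J.~Ullman.
\newblock Algorithmic stability for adaptive data analysis.
\newblock In \emph{STOC}, 2016.

\bibitem[Blum and Hardt(2015)]{BH15}
A.~Blum and M.~Hardt.
\newblock The Ladder: A reliable leaderboard for machine learning competitions.
\newblock In \emph{ICML}, 2015.

\bibitem[Dwork et~al.(2015a)]{DFHPRR15}
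C.~Dwork, V.~Feldman, M.~Hardt, T.~Pitassi, O.~Reingold, and A.~Roth.
\newblock Preserving statistical validity in adaptive data analysis.
\newblock In \emph{STOC}, 2015.

\bibitem[Dwork et~al.(2015b)]{DSSUV15}
C.~Dwork, A.~Smith, T.~Steinke, J.~Ullman, and S.~Vadhan.
\newblock Robust traceability from trace amounts.
\newblock In \emph{FOCS}, 2015.

\bibitem[Freedman(1983)]{Freedman83}
D.~A. Freedman.
\newblock A note on screening regression equations.
\newblock \emph{The American Statistician}, 37(2):152--155, 1983.

\bibitem[Hoeffding(1963)]{Hoeffding63}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock \emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem[Kontorovich et~al.(2022)]{KSS22}
A.~Kontorovich, M.~Sadigurschi, and U.~Stemmer.
\newblock Adaptive data analysis with correlated observations.
\newblock In \emph{ICML}, 2022.

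\bibitem[Nissim et~al.(2018)]{NSSSU18}
K.~Nissim, A.~Smith, T.~Steinke, U.~Stemmer, and J.~Ullman.
\newblock The limits of post-selection generalization.
\newblock In \emph{NeurIPS}, 2018.

\bibitem[Rapoport et~al.(2025)]{RCS25}
E.~Rapoport, E.~Cohen, and U.~Stemmer.
\newblock Tight bounds for answering adaptively chosen concentrated queries.
\newblock In \emph{NeurIPS}, 2025. arXiv:2507.13700; numbering follows the version dated November 12, 2025.

\end{thebibliography}

\appendix

\section{The $1/\gamma$ term for vanishing failure probability}\label{app:beta}

This appendix concerns only the behavior of the first term of \eqref{eq:rcs} as $\beta\to0$. The argument of \citet[Claim~A.1]{RCS25} shows that some \emph{empirical mean} is far from its true mean, but does not account for the noise in the answer. We first show that the noise has a cost.

\begin{claim}
Let $\MMM$ add noise that is uniform on $[-1,1]$. For every distribution $\DDD$, an analyst that forces an error above $1/4$ with probability at least $1-\beta$ needs $k\ge\log_8(1/\beta)$ queries.
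\end{claim}

\begin{proof}
Given the sample, the history and the query, the answer is uniform on an interval of length $2$ that contains $[0,1]$. It is therefore within $1/4$ of the true mean with probability at least $1/8$. Hence $\beta\ge8^{-k}$.
\end{proof}

This noise has mean zero and keeps all answers in $[-1,2]$, and $\alpha=1/4$ is allowed whenever $|\Supp(\DDD)|\ge2$. So \eqref{eq:rcs} needs at least an additional $\ln(1/\beta)$ to hold uniformly in $\beta$.

In the range $\gamma\le\eps$ treated by \citet{RCS25}, nothing more is needed. Here we use their assumption that answers lie in $[-1,2]$. Applied to the constant queries $0$ and $1$, it gives $|\eta|\le1$. For $\gamma>\eps$, we claim only the bound of Theorem~\ref{thm:main}.

\begin{claim}
Let $\gamma\le\eps$ and $N=\lfloor1/\gamma\rfloor+1$, and let $\DDD$ output $n$ copies of a uniform $x\in\{1,\dots,N\}$. Against any NS mechanism with $|\eta|\le1$, some analyst asks $O(1/\gamma+\ln(1/\beta))$ queries, all $(\eps,\gamma)$-concentrated, and forces an error of at least $1-1/N$ with probability at least $1-\beta$.
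\end{claim}

\begin{proof}
Since $1/N<\gamma\le\eps$, each point indicator $\one_y$ and its complement are concentrated. Let $\ell=\lceil12N+72\ln(2/\beta)\rceil$.

\emph{Case 1: $\Pr[\eta=0]\ge2/3$.} Ask the query $y\mapsto\eps y/N$ a total of $\ell$ times. It is concentrated because its values differ by less than $\eps$. By Theorem~\ref{thm:hoeffding}, a majority of the answers equal $\eps x/N$, except with probability $e^{-\ell/18}\le\beta/2$. This reveals $x$. Now ask $\one_x$ another $\ell$ times. Some answer equals $1$, except with probability $3^{-\ell}\le\beta/2$.

\emph{Case 2: $\Pr[\eta\ne0]>1/3$.} For $y=1,\dots,N$ in turn, keep asking $\one_y$ or $1-\one_y$, chosen by a fresh fair coin each time, until an answer falls outside $[0,1]$. Ask at most $\ell$ queries in total. As $|\eta|\le1$, an answer falls outside $[0,1]$ exactly when $q(x)=1$ and $\eta>0$, or $q(x)=0$ and $\eta<0$. Regardless of the past, this has probability $\Pr[\eta\ne0]/2>1/6$. Since $N\le\ell/12$, Theorem~\ref{thm:hoeffding} shows that all $N$ stages finish, except with probability $e^{-\ell/72}\le\beta$. The stage $y=x$ ends with an answer above $1$ to $\one_x$, or an answer below $0$ to $1-\one_x$. In both cases the error exceeds $1-1/N$.
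\end{proof}

\end{document}
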